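\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\e}{\varepsilon}
\newcommand{\Lin}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sign}{\operatorname{sign}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Commutators on the James spaces]{The Commutators on the James Spaces and on $C[0,\omega_1]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an operator on the James space $J_p$ is a commutator if and only if it is weakly compact. The best previous result, due to Laustsen, writes such an operator as a sum of three commutators. More generally, let $X$ be $J_p$, its dual, the long James space or $C[0,\omega_1]$. Every operator on $X^n$ induces a scalar $n\times n$ matrix, and we prove that the operator is a commutator exactly when this matrix has trace zero. We also prove that an invertible operator is a multiplicative commutator exactly when the matrix has determinant one.
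\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

The description of the commutators $[A,B]=AB-BA$ in the algebra $\Lin(X)$ of operators on a Banach space $X$ is a classical problem. In finite dimension they are the operators of trace zero (K. Shoda \cite{Sh}). A. Wintner (\cite{Wi}) showed that the identity is never a commutator, and A. Brown and C. Pearcy (\cite{BP1}) proved that the non-commutators on $\ell_2$ are the compact perturbations of the non-zero scalars. Analogous theorems are due to C. Apostol for $\ell_p$, $1<p<\infty$, and $c_0$ (\cite{A1}, \cite{A2}), to D. Dosev for $\ell_1$ (\cite{D}), to Dosev and W.B. Johnson for $\ell_\infty$ (\cite{DJ}), and to Dosev, Johnson and G. Schechtman for $L_p$ (\cite{DJS}). The case of the trace class was treated recently in \cite{HSY}. Each of these spaces is isomorphic to an infinite direct sum of copies of itself, and the proofs depend on this fact.

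The James spaces $J_p$, $1<p<\infty$ (\cite{J}, \cite{EM}), their duals, the long James spaces $J_p(\omega_1)$ (\cite{E}) and $C[0,\omega_1]$ are not even isomorphic to their squares. For each of them, $\Lin(X)$ has a \emph{character} $\varphi$, that is, a non-zero multiplicative linear functional. On $J_p$ and $J_p^*$ its kernel is the ideal of weakly compact operators, and on $C[0,\omega_1]$ it is the Loy--Willis ideal (\cite{LW}).

Every commutator lies in $\ker\varphi$. In 2002, N.J. Laustsen (\cite{L}) proved that each weakly compact operator on $J_p$ is a sum of three commutators. The same bound for the operators in $\ker\varphi$ was obtained by T. Kania, P. Koszmider and Laustsen for $C[0,\omega_1]$ (\cite{KKL}), and by Kania and T. Kochanek for $J_p(\omega_1)$ (\cite{KK}). These results left open whether three commutators are needed, and which operators are single commutators.

In this paper, we solve this problem, together with its multiplicative version. A \emph{multiplicative commutator} is an operator $ABA^{-1}B^{-1}$ with $A$ and $B$ invertible; on Hilbert space these were studied in \cite{BP2}. For $T=(T_{ij})_{i,j=1}^n\in\Lin(X^n)$ we denote by $\Phi(T)$ the scalar matrix $(\varphi(T_{ij}))_{i,j=1}^n$.

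\begin{theorem}\label{thm:main}
Let $1<p<\infty$, and let $X$ be one of the real or complex spaces $J_p$, $J_p^*$, $J_p(\omega_1)$ and $C[0,\omega_1]$. For every $n\in\N$ the following assertions hold:
\begin{enumerate}
\item An operator $T\in\Lin(X^n)$ is a commutator if and only if $\tr\Phi(T)=0$.
\item An invertible operator $T\in\Lin(X^n)$ is a multiplicative commutator if and only if $\det\Phi(T)=1$.
\end{enumerate}
\end{theorem}

Thus, with respect to commutators, these spaces behave like finite-dimensional ones. In particular, every sum of commutators is a commutator, and every product of multiplicative commutators is a multiplicative commutator (Corollary \ref{cor:closed}).

Section \ref{sect:prelim} contains the definitions of the spaces and the known results that we use.

In Section \ref{sect:shift} we consider operators on an infinite direct sum whose matrices vanish outside one row and one column. A single row, or a single column, is known to be a commutator with a unilateral shift (\cite[Lemma 3.1]{DJ}), but the two cases require opposite shifts. We construct a weighted bilateral shift which handles both at once (Proposition \ref{prop:add}). The same shift yields a multiplicative counterpart (Proposition \ref{prop:mult}).

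In Section \ref{sect:char} we prove the conclusion of Theorem \ref{thm:main} for every space on which each operator $T$ can be compressed to $\varphi(T)I$ in a suitable way (Theorem \ref{thm:abstract}).

In Section \ref{sect:spaces} we show that the four spaces have this property. For $J_p(\omega_1)$ and $C[0,\omega_1]$ it follows from \cite{KK} and \cite{KKL}. For $J_p$ and $J_p^*$ we use a gliding hump argument, arranged so that the compression is exactly scalar, with no compact error.

In Section \ref{sect:example} we observe that the theorem does not extend to all quasi-reflexive spaces of order one.

\section{Preliminaries}\label{sect:prelim}

\subsection{The spaces and their characters}
The scalar field $\K$ is $\mathbb{R}$ or $\mathbb{C}$, and intervals of ordinals carry the order topology. For an ordinal $\eta\ge1$ and $1<p<\infty$, we denote by $V_p(\eta)$ the space of continuous functions $x:[0,\eta]\to\K$ with $x(0)=x(\eta)=0$ and
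$$
\|x\|=\sup\biggl\{\Bigl(\sum_{k=1}^m|x(\beta_k)-x(\beta_{k-1})|^p\Bigr)^{1/p}:\ \beta_0<\cdots<\beta_m\le\eta\biggr\}<\infty .
$$
We denote by $V_\infty(\eta)$ the space of all continuous functions on $[0,\eta]$ vanishing at $0$ and $\eta$, with the supremum norm. Up to isomorphism,
$$
J_p=V_p(\omega),\qquad J_p(\omega_1)=V_p(\omega_1),\qquad C[0,\omega_1]=V_\infty(\omega_1).
$$

Let $(e_k)_{k\in\N}$ be the unit vectors of $J_p$ and set $s_k=e_1+\cdots+e_k$. The following facts are classical (\cite{J}, \cite{EM}). The vectors $s_k$ span a dense subspace of $J_p$, they converge in the $w^*$-topology of $J_p^{**}$ to an element $\one\notin J_p$, and $J_p^{**}=J_p\oplus\K\one$. Hence the condition
\begin{equation}\label{eq:char}
T^{**}\one-\varphi(T)\one\in J_p
\end{equation}
defines a character $\varphi$ on $\Lin(J_p)$, whose kernel consists of the weakly compact operators. By Gantmacher's theorem, the weakly compact operators on $J_p^*$ are also the kernel of a character.

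For the other two spaces we need the next result. The case $p=\infty$ is \cite[Theorem 1.3]{KKL}, whose main part goes back to \cite{AB}, and the case $p<\infty$ is \cite[Theorem 3.1]{KK}.

\begin{theorem}\label{thm:club}
Let $1<p\le\infty$ and $T\in\Lin(V_p(\omega_1))$. There exist a scalar $\varphi(T)$ and a closed unbounded subset $D$ of $[0,\omega_1)$ such that
$$
(Tx)(\beta)=\varphi(T)x(\beta)\quad\text{for all } x\in V_p(\omega_1)\text{ and }\beta\in D.
$$
\end{theorem}

Those papers do not impose the condition $x(0)=0$. This makes no difference, since the change of variable $\beta\mapsto1+\beta$ identifies the two versions of the space and fixes every infinite ordinal. As finite intersections of closed unbounded sets are closed and unbounded, $\varphi$ is well defined and it is a character.

\subsection{Notation}
Operators are bounded and linear. We write $X\simeq Y$ for isomorphic spaces and $A\sim B$ for similar operators. The $\ell_p$-sum of a family of spaces is denoted by $(\sum X_i)_p$; \emph{for $p=\infty$ this symbol means the $c_0$-sum}. If no index is shown, as in $(\sum Z)_p$, the sum is countably infinite.

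Both kinds of commutators are preserved by similarities. Moreover, an invertible operator $T$ is a multiplicative commutator if and only if $T=BC$ with $B$ invertible and $C\sim B^{-1}$.

\subsection{Scalar matrices and block matrices}
We shall use the finite-dimensional case of our problem, due to Shoda (\cite{Sh}) and R.C. Thompson (\cite{T}).

\begin{theorem}\label{thm:matrices}
An $n\times n$ matrix over $\K$ with trace zero is a commutator, and one with determinant one is a multiplicative commutator in $GL_n(\K)$.
\end{theorem}

The first part of the next lemma is standard in the subject (see \cite{BP1}, \cite{D}). The second uses the triangular factorization method of A.R. Sourour (\cite{So}). We include the proofs for the reader's convenience.

\begin{lemma}\label{lem:block}
Let $T=\left(\begin{smallmatrix}T_1&T_2\\T_3&T_4\end{smallmatrix}\right)$ be an operator on $X_1\oplus X_2$.
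\begin{enumerate}
\item If $T_1$ and $T_4$ are commutators, then so is $T$.
\item If $T$ and $T_1$ are invertible, then $T'=T_4-T_3T_1^{-1}T_2$ is invertible. If, in addition, $T_1$ and $T'$ are multiplicative commutators, then so is $T$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use the following consequence of the Neumann series. If $U$ and $V$ act on possibly different spaces, $U$ is invertible and $\|U^{-1}\|\|V\|<1$, then the maps $Y\mapsto UY-YV$ and $Y\mapsto VY-YU$ are onto.

(1) Write $T_1=[A_1,B_1]$ and $T_4=[A_2,B_2]$. Adding a large multiple of the identity to $A_2$, we may assume that $A_2$ is invertible and $\|A_2^{-1}\|\|A_1\|<1$. So there are $Y,Y'$ with $A_1Y-YA_2=T_2$ and $A_2Y'-Y'A_1=T_3$. Then $T$ is the commutator of $A_1\oplus A_2$ and $\left(\begin{smallmatrix}B_1&Y\\Y'&B_2\end{smallmatrix}\right)$.

(2) The first assertion follows by block elimination. Write $T_1=B_1C_1$ and $T'=B_2C_2$ with $C_i\sim B_i^{-1}$. For $\lambda>0$ we have
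$$
T=\begin{pmatrix}B_1&0\\T_3C_1^{-1}&\lambda B_2\end{pmatrix}
\begin{pmatrix}C_1&B_1^{-1}T_2\\0&\lambda^{-1}C_2\end{pmatrix}.
$$
If $\lambda$ is large, the initial observation allows us to remove the off-diagonal entry of each factor by conjugating it with a triangular matrix with identities on the diagonal. Thus the factors are similar to $B_1\oplus\lambda B_2$ and $C_1\oplus\lambda^{-1}C_2$, and the latter operator is similar to the inverse of the former.
\end{proof}

\section{Operators with a scalar corner}\label{sect:shift}

In this section $Z$ is a Banach space, $1<r\le\infty$ and $E=(\sum_{k\in\Z}Z)_r$. We denote by $\iota_k:Z\to E$ and $q_k:E\to Z$ the coordinate maps. An operator $Y$ on $E$ is determined by its entries $Y_{i,j}=q_iY\iota_j$. Let $P_+$ and $P_-$ be the projections onto the positive and the negative coordinates, and set $P=P_++P_-=I-\iota_0q_0$.

A \emph{row} is an operator $\rho:E\to Z$ with $\rho\iota_0=0$, and a \emph{column} is an operator $\gamma:Z\to E$ with $q_0\gamma=0$. We write $\rho_k=\rho\iota_k$ and $\gamma_k=q_k\gamma$.

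\subsection{A weighted shift}
As in \cite{BHP}, \cite{A1} and \cite{D}, we shall solve commutator equations by moving the entries of a matrix along the diagonals. Without weights, a row would generate a Toeplitz matrix, which need not be bounded. The following lemma says how much damping is enough.

\begin{lemma}\label{lem:spread}
Let $\mu:\Z^2\to\K$ satisfy $\mu(m,k)=0$ if $mk=0$, and
$$
|\mu(m,k)|\le\frac{\e}{\min\{|m|,|k|\}^2}\quad\text{if } mk\ne0.
$$
For every row $\rho$ and every column $\gamma$ there exist $N,M\in\Lin(E)$ with entries
$$
N_{m,m+k}=\mu(m,k)\rho_k,\qquad M_{m+k,m}=\mu(m,k)\gamma_k\qquad(m,k\in\Z).
$$
Moreover, $\|N\|\le8\e\|\rho\|$ and $\|M\|\le8\e\|\gamma\|$.
\end{lemma}
\begin{proof}
Let $S$ be the isometry of $E$ given by $S\iota_k=\iota_{k+1}$. For $a\in\Lin(Z)$, let $\widehat a$ be the operator on $E$ which applies $a$ to every coordinate.

For $m\neq0$, let $\Gamma_m$ multiply the $k$-th coordinate by $\mu(m,k)$ if $|k|\ge|m|$, and by $0$ otherwise. For $k\ne0$, let $\Gamma'_k$ multiply the $m$-th coordinate by $\mu(m,k)$ if $|m|>|k|$, and by $0$ otherwise. Then $\|\Gamma_m\|\le\e/m^2$ and $\|\Gamma'_k\|\le\e/k^2$. The operators
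\begin{align*}
N&=\sum_{m\ne0}\iota_m\,\rho\,\Gamma_mS^{-m}+\sum_{k\ne0}\Gamma'_k\,\widehat{\rho_k}\,S^{-k},\\
M&=\sum_{m\ne0}S^m\Gamma_m\,\gamma\,q_m+\sum_{k\ne0}S^k\,\widehat{\gamma_k}\,\Gamma'_k
\end{align*}
have the required entries. Since $\sum_{m\ne0}m^{-2}<4$, the series converge in norm and satisfy the stated estimates.
\end{proof}

\begin{definition}\label{def:shift}
For $t\ge4$ we set $w_0=1$ and $w_k=t^{2|k|-1}/k^2$ for $k\ne0$. We define $A=A_t\in\Lin(E)$ by
$$
A\iota_k=\frac{w_{k+1}}{w_k}\,\iota_{k+1}\qquad(k\in\Z),
$$
and we write $\Theta(Y)=AYA^{-1}$ for $Y\in\Lin(E)$.
\end{definition}

The quotients $w_{k+1}/w_k$ are bounded and bounded away from zero, so $A$ is indeed bounded and invertible. The entries of $\Theta(Y)$ are given by
\begin{equation}\label{eq:theta}
\Theta(Y)_{i+1,j+1}=\frac{w_{i+1}\,w_j}{w_i\,w_{j+1}}\,Y_{i,j}.
\end{equation}

\begin{lemma}\label{lem:weights}
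Let $m,k$ be non-zero integers and $\nu=\min\{|m|,|k|\}$. Then
$$
\frac{w_mw_k}{w_{m+k}}\le\frac4{t\nu^2}\ \text{ if } mk>0,\qquad
\frac{w_{m+k}}{w_mw_k}\le\frac4{t\nu^2}\ \text{ if } mk<0.
$$
\end{lemma}
\begin{proof}
If $mk>0$, the first quotient equals $t^{-1}(1/|m|+1/|k|)^2$.

Assume that $mk<0$ and set $\nu'=\max\{|m|,|k|\}$. The second quotient equals $t^{2-4\nu}\nu^4$ if $\nu'=\nu$, and $t^{1-4\nu}\nu^2\bigl(\nu'/(\nu'-\nu)\bigr)^2$ if $\nu'>\nu$. In the latter case $\nu'/(\nu'-\nu)\le\nu+1\le2\nu$. So in both cases the quotient is at most $4\nu^4t^{2-4\nu}$. It remains to note that $\nu^6\le2^{6\nu-6}\le t^{4\nu-3}$.
\end{proof}

For $a\in\Lin(Z)$, we denote by $\Delta(a)$ the operator on $E$ which applies $a$ to the coordinates $k\ge0$ and annihilates the others. Then $\|\Delta(a)\|=\|a\|$, and Equation (\ref{eq:theta}) gives
\begin{equation}\label{eq:diag}
\Delta(a)-\Theta(\Delta(a))=\iota_0aq_0.
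\end{equation}
The next result gives the corresponding formulas for rows and columns.

\begin{proposition}\label{prop:solve}
There exist linear maps $\rho\mapsto N(\rho)$ and $\gamma\mapsto M(\gamma)$, from the spaces of rows and of columns into $\Lin(E)$, with norm at most $32/t$ and with the following properties:
\begin{enumerate}
\item $N(\rho)\iota_0=0$, and $Y=\iota_0\rho P_++N(\rho)$ satisfies $Y-\Theta(Y)=\iota_0\rho$.
\item $Y=P_-\gamma q_0+M(\gamma)$ satisfies $Y-\Theta(Y)=\gamma q_0$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Let $N(\rho)$ be the operator of Lemma \ref{lem:spread} for
$$
\mu(m,k)=\sign(m)\frac{w_mw_k}{w_{m+k}}\ \text{ if } mk>0,\qquad\mu(m,k)=0\ \text{ otherwise.}
$$
By Lemma \ref{lem:weights} we can take $\e=4/t$. Since $mk>0$ implies $m+k\ne0$, we have $N(\rho)\iota_0=0$.

We fix $k\ne0$ and set $y_m=(w_mw_k/w_{m+k})\rho_k$ for $m\in\Z$, so that $y_0=\rho_k$. By (\ref{eq:theta}), $\Theta$ transforms an entry $y_m$ in the position $(m,m+k)$ into an entry $y_{m+1}$ in the position $(m+1,m+1+k)$.

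If $k>0$, then $Y_{m,m+k}$ equals $y_m$ for $m\ge0$ and vanishes for $m<0$. If $k<0$, it equals $-y_m$ for $m<0$ and vanishes for $m\ge0$. In both cases, the entry of $Y-\Theta(Y)$ in the position $(m,m+k)$ is $\rho_k$ for $m=0$, and it is zero for $m\ne0$. The main diagonals of $Y$ and $\Theta(Y)$ vanish. Hence $Y-\Theta(Y)=\iota_0\rho$.
\smallskip

(2) Let $M(\gamma)$ be the operator of Lemma \ref{lem:spread} for
$$
\mu(m,k)=\sign(m)\frac{w_{m+k}}{w_mw_k}\ \text{ if } mk<0,\qquad\mu(m,k)=0\ \text{ otherwise.}
$$
Again we can take $\e=4/t$. We fix $k\ne0$ and set $y_m=(w_{m+k}/(w_mw_k))\gamma_k$. Now $\Theta$ transforms $y_m$ in the position $(m+k,m)$ into $y_{m+1}$ in the position $(m+1+k,m+1)$.

If $k<0$, then $Y_{m+k,m}$ equals $y_m$ for $m\ge0$ and vanishes for $m<0$. If $k>0$, it equals $-y_m$ for $m<0$ and vanishes for $m\ge0$. Since $y_0=\gamma_k$, we conclude as in (1).
\end{proof}

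\subsection{Additive commutators}

\begin{proposition}\label{prop:add}
Every $T\in\Lin(E)$ with $PTP=0$ is a commutator.
\end{proposition}
\begin{proof}
We have $T=\iota_0aq_0+\iota_0\rho+\gamma q_0$, where $a=q_0T\iota_0$, $\rho=q_0TP$ is a row and $\gamma=PT\iota_0$ is a column. Take $t=4$. By (\ref{eq:diag}) and Proposition \ref{prop:solve}, there exists $Y\in\Lin(E)$ with
$$
T=Y-AYA^{-1}=[YA^{-1},A].\qedhere
$$
\end{proof}

\subsection{Multiplicative commutators}
Here we use the fact that the maps $N$ and $M$ are small when $t$ is large. The fixed point argument below is a version of Friedrichs' method of similar operators.

\begin{lemma}\label{lem:similar}
Let $b$ be a row and let $c$ be a column. For every sufficiently large $t$,
$$
(I+\iota_0b)A_t\sim A_t\quad\text{and}\quad(I+cq_0)A_t\sim A_t.
$$
\end{lemma}
\begin{proof}
\emph{The row.} Since $N(\rho)\iota_0=0$, the linear map $\rho\mapsto bN(\rho)$ sends rows to rows, and its norm is at most $32\|b\|/t$. Hence, for large $t$, there exists a row $\rho$ with
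$$
\rho=b+bN(\rho),\qquad\|\rho\|\le2\|b\|.
$$
We set $G=I+\iota_0\rho P_++N(\rho)$. By Proposition \ref{prop:solve}, $\Theta(G)=G-\iota_0\rho$. Since $b\iota_0=0$, we get $b\,\Theta(G)=b+bN(\rho)=\rho$. Therefore
$$
(I+\iota_0b)\Theta(G)=\Theta(G)+\iota_0\rho=G,
$$
that is, $(I+\iota_0b)AG=GA$.

The operator $I+\iota_0\rho P_+$ has inverse $I-\iota_0\rho P_+$, of norm at most $1+2\|b\|$, while $\|N(\rho)\|\le64\|b\|/t$. So $G$ is invertible for large $t$.
\medskip

\emph{The column.} For a column $\gamma$ we define
$$
a(\gamma)=-q_0M(\gamma)c\in\Lin(Z),\qquad M'(\gamma)=M(\gamma)+\Delta(a(\gamma)).
$$
The map $M'$ is linear and has norm at most $32(1+\|c\|)/t$. Hence, for large $t$, there exists a column $\gamma$ with
$$
\gamma=-c-PM'(\gamma)c,\qquad\|\gamma\|\le2\|c\|.
$$
We set $a=a(\gamma)$ and $G=I+P_-\gamma q_0+M'(\gamma)$. By (\ref{eq:diag}) and Proposition \ref{prop:solve},
$$
G-\Theta(G)=(\gamma+\iota_0a)q_0.
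$$
From $q_0c=0$ we obtain $q_0\Delta(a)c=aq_0c=0$, so $q_0M'(\gamma)c=-a$ and
$$
Gc=c+M'(\gamma)c=c+PM'(\gamma)c-\iota_0a=-(\gamma+\iota_0a).
$$
Therefore $G(I+cq_0)=\Theta(G)$, that is, $G(I+cq_0)A=AG$.

Finally, $I+P_-\gamma q_0$ has inverse $I-P_-\gamma q_0$, of norm at most $1+2\|c\|$, and $\|M'(\gamma)\|\le64\|c\|(1+\|c\|)/t$. So $G$ is invertible for large $t$.
\end{proof}

\begin{proposition}\label{prop:mult}
Let $T\in\Lin(E)$ be invertible, and suppose that $PTP=\zeta P$ for a scalar $\zeta$ with $|\zeta|=1$. Then $T$ is a multiplicative commutator.
\end{proposition}
\begin{proof}
We write $\zeta^{-1}T=\iota_0aq_0+\iota_0b+cq_0+P$, where $b$ is a row and $c$ is a column, and we set $s=a-bc$. Then
$$
\zeta^{-1}T=(I+\iota_0b)\,H\,(I+cq_0),\quad\text{where } H=\iota_0sq_0+P.
$$
The outer factors are invertible, hence so are $H$ and $s$.

The operator $G_0=I+\Delta(s-I)$ is invertible and does not depend on $t$. It applies $s$ to the coordinates $k\ge0$, while $\Theta(G_0)$ applies $s$ to the coordinates $k\ge1$; both fix the remaining coordinates. Thus $G_0=H\Theta(G_0)$, which means that $HA=G_0AG_0^{-1}$. Moreover,
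$$
G_0^{-1}(I+\iota_0b)G_0=I+\iota_0b',
$$
where $b'=s^{-1}bG_0$ is a row which does not depend on $t$.

We choose $t$ so large that Lemma \ref{lem:similar} applies to $b'$ and $-c$, and we define
$$
B=\zeta(I+\iota_0b)HA,\qquad C=A^{-1}(I+cq_0).
$$
Then $T=BC$, and
$$
B=\zeta G_0(I+\iota_0b')AG_0^{-1}\sim\zeta A,\qquad C^{-1}=(I-cq_0)A\sim A.
$$
The isometry which multiplies the $k$-th coordinate by $\zeta^k$ shows that $\zeta A\sim A$. Hence $C\sim B^{-1}$.
\end{proof}

\section{A characterization of the commutators}\label{sect:char}

\subsection{The compression property}

\begin{definition}\label{def:comp}
Let $X$ be a Banach space and let $\varphi$ be a character on $\Lin(X)$. We say that $(X,\varphi)$ has the \emph{compression property} if there exist a Banach space $Z$ and $1<r\le\infty$ such that
\begin{enumerate}
\item $Z\simeq(\sum Z)_r$ and $X\simeq X\oplus Z$.
\item For every finite set $\mathcal F\subset\Lin(X)$ there exists a projection $Q$ on $X$ with $QX\simeq X$, $Z\oplus\ker Q\simeq Z$ and
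$$
QTQ=\varphi(T)Q\quad\text{for all } T\in\mathcal F.
$$
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:abstract}
Suppose that $(X,\varphi)$ has the compression property, and let $T\in\Lin(X^n)$. Then $T$ is a commutator if and only if $\tr\Phi(T)=0$. If $T$ is invertible, then it is a multiplicative commutator if and only if $\det\Phi(T)=1$.
\end{theorem}
\begin{proof}
The conditions are necessary because $\Phi$ is a unital algebra homomorphism. For the converse we set $\Lambda=\Phi(T)$. We speak of the \emph{additive case} when $\tr\Lambda=0$, and of the \emph{multiplicative case} when $T$ is invertible and $\det\Lambda=1$.
\smallskip

(i) We may assume that $\zeta=\Lambda_{11}$ satisfies $\zeta=0$ in the additive case and $|\zeta|=1$ in the multiplicative case.

Indeed, this is automatic if $\Lambda$ is a multiple of the identity. Otherwise, there exists $v\in\K^n$ such that $v$ and $\Lambda v$ are linearly independent. For any scalar $\zeta$, the matrix of $\Lambda$ in a basis starting with $v,\Lambda v-\zeta v$ has first entry $\zeta$. Conjugating $T$ by a scalar matrix conjugates $\Lambda$ by the same matrix, and the claim follows.
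\smallskip

(ii) Let $Q$ be a projection as in Definition \ref{def:comp} for the entries of $T$. Since $QX\simeq X\oplus Z$, we can write $QX=X_0\oplus Z_0$ with $Z_0\simeq Z$. Setting $K=\ker Q$, we obtain
$$
X^n=X_0^n\oplus F,\quad\text{where } F=Z_0^n\oplus K^n.
$$
Let $\left(\begin{smallmatrix}T_1&T_2\\T_3&T_4\end{smallmatrix}\right)$ be the matrix of $T$ for this decomposition. The compression of $T$ to $(QX)^n$ is given by the scalar matrix $\Lambda$. Therefore $T_1$ is the action of $\Lambda$ on $X_0^n$, the operator $T_2$ vanishes on $Z_0^n$, and the compression of $T_4$ to $Z_0^n$ is the action of $\Lambda$. By Theorem \ref{thm:matrices}, $T_1$ is a commutator in the additive case and a multiplicative commutator in the multiplicative case.
\smallskip

(iii) Since $Z\simeq Z\oplus Z$, we can split the first copy of $Z_0$ in $F$ as $F_1\oplus Z_1$, with both summands isomorphic to $Z$. Then $F=F_0\oplus F_1$, where
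$$
F_0=Z_1\oplus Z_0^{n-1}\oplus K^n\simeq Z\quad\text{and}\quad F_1\simeq\Bigl(\sum_{k\ne0}Z\Bigr)_r.
$$
Thus we can identify $F$ with the space $E$ of Section \ref{sect:shift}, in such a way that $P$ is the projection onto $F_1$ with kernel $F_0$. By (ii),
$$
PT_4P=\zeta P\quad\text{and}\quad T_2P=0.
$$

(iv) In the additive case, $T_4$ is a commutator by Proposition \ref{prop:add}, and part (1) of Lemma \ref{lem:block} gives the result.

In the multiplicative case, $T'=T_4-T_3T_1^{-1}T_2$ is invertible and $PT'P=\zeta P$. So $T'$ is a multiplicative commutator by Proposition \ref{prop:mult}, and we apply part (2) of Lemma \ref{lem:block}.
\end{proof}

\subsection{Some consequences}
In this subsection we assume that $(X,\varphi)$ has the compression property.

\begin{corollary}\label{cor:ideal}
Every operator in $\ker\varphi$ is the commutator of two operators in $\ker\varphi$.
\end{corollary}
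\begin{proof}
If $T=[A,B]$, then also $T=[A-\varphi(A)I,B-\varphi(B)I]$.
\end{proof}

\begin{corollary}\label{cor:closed}
For every $n\in\N$, the commutators on $X^n$ form a closed hyperplane of $\Lin(X^n)$. The multiplicative commutators form a normal subgroup of the group of invertible operators on $X^n$, and the quotient is isomorphic to $\K\setminus\{0\}$.
\end{corollary}
\begin{proof}
These sets are the kernels of the non-zero functional $\tr\circ\,\Phi$ and of the surjective group homomorphism $\det\circ\,\Phi$. The functional is continuous because characters of Banach algebras are continuous.
\end{proof}

\section{The compression property for the James spaces and $C[0,\omega_1]$}\label{sect:spaces}

By Theorem \ref{thm:abstract}, our main theorem is a consequence of the following result.

\begin{theorem}\label{thm:spaces}
For $1<p<\infty$, the spaces $J_p$, $J_p^*$, $J_p(\omega_1)$ and $C[0,\omega_1]$, with the characters of Section \ref{sect:prelim}, have the compression property.
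\end{theorem}

The proof will be given at the end of the section. Until then, $X=V_p(\eta)$, where either $\eta=\omega$ and $1<p<\infty$, or $\eta=\omega_1$ and $1<p\le\infty$. We set
$$
Z=\Bigl(\sum_{1\le\alpha<\eta,\ \beta<\eta}V_p(\alpha)\Bigr)_p .
$$
Each $V_p(\alpha)$ is repeated $|\eta|$ times in this sum. Hence $Z\simeq(\sum Z)_p$.

\subsection{Restriction to closed sets}
We say that $D\subset[0,\eta]$ is \emph{admissible} if it is closed, it contains $0$, and $D\cap[0,\eta)$ is unbounded in $[0,\eta)$. Such a set has a continuous increasing enumeration $(d_\xi)_{\xi\le\eta}$, with $d_0=0$ and $d_\eta=\eta$. For $x\in X$ we define
$$
(R_Dx)(\xi)=x(d_\xi),\qquad(\Sigma_Dx)(\beta)=x\bigl(\min\{\xi:\beta\le d_\xi\}\bigr).
$$
Both are compositions with continuous non-decreasing maps fixing $0$ and $\eta$. So $R_D$ and $\Sigma_D$ are contractions on $X$, and $R_D\Sigma_D=I$.

Decompositions of the following kind appear in \cite{CLL}, \cite{AB}, \cite{KKL} and \cite{KK}.

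\begin{lemma}\label{lem:gaps}
For every admissible set $D$ we have $Z\oplus\ker R_D\simeq Z$. Moreover, there exists an admissible set $D$ with $\ker R_D\simeq Z$. Hence $X\simeq X\oplus Z$.
\end{lemma}
\begin{proof}
For $\xi<\eta$ we write $d_{\xi+1}=d_\xi+\alpha_\xi$, with $1\le\alpha_\xi<\eta$. If $x\in\ker R_D$, the restriction of $x$ to $[d_\xi,d_{\xi+1}]$ is a translate of a function $x_\xi\in V_p(\alpha_\xi)$. We claim that $x\mapsto(x_\xi)$ is an isomorphism
\begin{equation}\label{eq:gaps}
\ker R_D\simeq\Bigl(\sum_{\xi<\eta}V_p(\alpha_\xi)\Bigr)_p.
\end{equation}

Assume first that $p<\infty$. Concatenating partitions, we get $\sum_\xi\|x_\xi\|^p\le\|x\|^p$. Suppose that $\beta<\beta'$ do not lie in a common interval $[d_\xi,d_{\xi+1}]$, and let $d$ and $d'$ be the first and the last point of $D$ in $[\beta,\beta']$. Since $x(d)=x(d')=0$,
$$
|x(\beta')-x(\beta)|^p\le2^{p-1}\bigl(|x(d)-x(\beta)|^p+|x(\beta')-x(d')|^p\bigr).
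$$
Each of $[\beta,d]$ and $[d',\beta']$ is a point or lies in some $[d_\xi,d_{\xi+1}]$. Applying this to the consecutive points of a partition, we obtain $\|x\|^p\le2^{p-1}\sum_\xi\|x_\xi\|^p$.

If $p=\infty$, then $\|x\|=\sup_\xi\|x_\xi\|$. Also, $\|x_\xi\|\ge\e>0$ can hold only for finitely many $\xi$. Otherwise it would hold along an increasing sequence $(\xi_k)$, and $x$ would be discontinuous at $\sup_kd_{\xi_k}\in D$.

In both cases the map is an isomorphic embedding. Its range contains the finitely supported families, because the intervals $(d_\xi,d_{\xi+1}]$ are open and closed. This proves (\ref{eq:gaps}).

Each space $V_p(\alpha)$ occurs at most $|\eta|$ times in (\ref{eq:gaps}), so $Z\oplus\ker R_D\simeq Z$. Every family $(\alpha_\xi)_{\xi<\eta}$ in $[1,\eta)$ comes from an admissible set. Choosing one which takes each value $|\eta|$ times, we get $\ker R_D\simeq Z$. Finally, $X=\Sigma_DX\oplus\ker R_D$ and $\Sigma_DX\simeq X$.
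\end{proof}

\subsection{The spaces $J_p(\omega_1)$ and $C[0,\omega_1]$}

\begin{proposition}\label{prop:long}
For $1<p\le\infty$, the space $V_p(\omega_1)$ has the compression property.
\end{proposition}
\begin{proof}
Let $\mathcal F$ be a finite set of operators. We intersect the sets provided by Theorem \ref{thm:club} for the members of $\mathcal F$, and we add the points $0$ and $\omega_1$, at which all our functions vanish. This gives an admissible set $D$ with $R_DT=\varphi(T)R_D$ for every $T\in\mathcal F$.

The projection $Q=\Sigma_DR_D$ satisfies $QTQ=\varphi(T)Q$ for $T\in\mathcal F$. Its range is isomorphic to $X$ and its kernel is $\ker R_D$. So the result follows from Lemma \ref{lem:gaps}.
\end{proof}

\subsection{The space $J_p$}
In the rest of the section $X=J_p$. The analogue of Theorem \ref{thm:club} fails for this space, already for operators of rank one, and we need to perturb $R_D$ and $\Sigma_D$. We denote
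$$
X_*=\{f\in X^*:\one(f)=0\}.
$$
Since $X^{**}=X\oplus\K\one$, the natural map from $X$ into $(X_*)^*=X^{**}/\K\one$ is an onto isomorphism. In particular, $X_*$ separates the points of $X$.

\begin{lemma}\label{lem:hump}
For every finite set $\mathcal F\subset\Lin(X)$ there exist $R,\Sigma\in\Lin(X)$ such that
\begin{enumerate}
\item $R\Sigma$ is invertible and $Z\oplus\ker R\simeq Z$.
\item $R(T-\varphi(T)I)\Sigma=0$ for every $T\in\mathcal F$.
\item $R^{**}\one=\Sigma^{**}\one=\one$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $W_1,\ldots,W_l$ be the operators $T-\varphi(T)I$ with $T\in\mathcal F$. By (\ref{eq:char}), $z_i=W_i^{**}\one$ belongs to $X$. Hence $W_is_m\to z_i$ weakly as $m\to\infty$. We denote by $\delta_d\in X^*$ the evaluation at $d\in\N$.

We construct by induction integers $0=m_0<d_1\le m_1<d_2\le m_2<\cdots$, functionals $g_k\in X_*$ and vectors $h_k\in X$ with $\|g_k\|,\|h_k\|\le2^{-k-3}$, such that $f_k=\delta_{d_k}+g_k$ and $u_k=s_{m_k}+h_k$ satisfy
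\begin{equation}\label{eq:hump}
f_k(z_i)=0\quad\text{and}\quad f_k(W_iu_j)=0\qquad(j,k\in\N,\ 1\le i\le l).
\end{equation}

Assume that the choices with index less than $k$ have been made. Let $F_k$ be the linear span of the vectors $z_i$ and $W_iu_j$ with $j<k$. Since $F_k$ is finite-dimensional, $\delta_d|_{F_k}\to0$ as $d\to\infty$, and the restriction map $X_*\to F_k^*$ is onto, hence open. So we can choose $d_k>m_{k-1}$ and $g_k\in X_*$ with $\|g_k\|\le2^{-k-3}$ such that $f_k$ vanishes on $F_k$.

Next, let $G_k$ be the linear span of the functionals $W_i^*f_j$ with $j\le k$. We have
$$
(W_i^*f_j)(s_m)\to f_j(z_i)=0\quad\text{as } m\to\infty,
$$
and the natural map $X\to G_k^*$ is onto, hence open. So we can choose $m_k\ge d_k$ and $h_k$ with $\|h_k\|\le2^{-k-3}$ such that $G_k$ annihilates $u_k$. This completes the construction. The second equality in (\ref{eq:hump}) follows from the choice of $f_k$ when $j<k$, and from the choice of $u_j$ when $j\ge k$.

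The sets $D=\{0,\omega\}\cup\{d_k:k\in\N\}$ and $D'=\{0,\omega\}\cup\{m_k:k\in\N\}$ are admissible. Since $m_{k-1}<d_k\le m_k$, we have $R_D\Sigma_{D'}=I$. We define
$$
Rx=R_Dx+\sum_{k=1}^\infty g_k(x)e_k,\qquad
\Sigma x=\Sigma_{D'}x+\sum_{k=1}^\infty\bigl(x(k)-x(k+1)\bigr)h_k.
$$
Then $(Rx)(k)=f_k(x)$ and $\Sigma s_k=u_k$. Moreover, $\|e_k\|\le2$ yields $\|R-R_D\|\le1/4$, and clearly $\|\Sigma-\Sigma_{D'}\|\le1/8$.
\smallskip

(1) These estimates give $\|R\Sigma-I\|<1$ and $\|R\Sigma_{D'}-I\|<1$. So $R\Sigma$ and $R\Sigma_{D'}$ are invertible. Thus both $\ker R$ and $\ker R_D$ are complements of $\Sigma_{D'}X$ in $X$. Hence they are isomorphic, and we apply Lemma \ref{lem:gaps}.

(2) By (\ref{eq:hump}), $(RW_i\Sigma s_j)(k)=f_k(W_iu_j)=0$ for all $j$ and $k$. The vectors $s_j$ span a dense subspace, so $RW_i\Sigma=0$.

(3) We have $\Sigma s_k=s_{m_k}+h_k\to\one$ in the $w^*$-topology. Similarly, $R_Ds_{d_k}=s_k$ gives $R_D^{**}\one=\one$, and $(R-R_D)^{**}\one=\sum_k\one(g_k)e_k=0$.
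\end{proof}

\begin{proposition}\label{prop:james}
The space $J_p$ has the compression property.
\end{proposition}
\begin{proof}
Condition (1) of Definition \ref{def:comp} holds by Lemma \ref{lem:gaps}. Given $\mathcal F$, we take $R$ and $\Sigma$ as in Lemma \ref{lem:hump} and we set
\begin{equation}\label{eq:Q}
Q=\Sigma(R\Sigma)^{-1}R.
\end{equation}
Then $Q$ is a projection with range $\Sigma X\simeq X$ and kernel $\ker R$, and $Q(T-\varphi(T)I)Q=0$ for every $T\in\mathcal F$.
\end{proof}

\subsection{The dual of $J_p$}

\begin{proposition}\label{prop:dual}
The space $J_p^*$ has the compression property.
\end{proposition}
\begin{proof}
We first consider $X_*$, whose dual we identify with $X$. The map $T\mapsto\varphi(T^*)$ is a character on $\Lin(X_*)$, and its kernel consists of the weakly compact operators. If $U\in\Lin(X)$ satisfies $U^{**}\one=\one$, then $U^*$ leaves $X_*$ invariant, and $U$ is the adjoint of $U_*=U^*|_{X_*}$.

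Let $R,\Sigma\in\Lin(X)$ satisfy $R^{**}\one=\Sigma^{**}\one=\one$, and suppose that $R\Sigma$ is invertible and $\ker R$ is reflexive. The projection $Q$ in (\ref{eq:Q}) is then the adjoint of the projection
$$
Q_*=R_*(\Sigma_*R_*)^{-1}\Sigma_*
$$
on $X_*$. The range of $Q_*$ is $R_*X_*\simeq X_*$. The dual of $\ker Q_*$ is isomorphic to $\ker Q=\ker R$, so reflexivity gives $\ker Q_*\simeq(\ker R)^*$.

The space $Z$ is an $\ell_p$-sum of finite-dimensional spaces. So it is reflexive, and $Z^*\simeq(\sum Z^*)_{p'}$ for $p'=p/(p-1)$. We apply the previous paragraph to $R_D$ and $\Sigma_D$, where $\ker R_D\simeq Z$. These operators satisfy $R_Ds_{d_k}=s_k$ and $\Sigma_Ds_k=s_{d_k}$, so their second adjoints fix $\one$. We obtain $X_*\simeq X_*\oplus Z^*$.

Given a finite set $\mathcal F\subset\Lin(X_*)$, we take $R$ and $\Sigma$ as in Lemma \ref{lem:hump} for $\{T^*:T\in\mathcal F\}$. Then $\ker R$ embeds in $Z$, so it is reflexive, and
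$$
Z^*\oplus\ker Q_*\simeq(Z\oplus\ker R)^*\simeq Z^*.
$$
Also $Q_*TQ_*=\varphi(T^*)Q_*$ for $T\in\mathcal F$, since the adjoints of these operators coincide. Hence $X_*$ has the compression property.

Finally, $V_p(2)$ is one-dimensional, so $Z\oplus\K\simeq Z$. Therefore
$$
X^*\simeq X_*\oplus\K\simeq X_*\oplus Z^*\oplus\K\simeq X_*\oplus Z^*\simeq X_*.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:spaces} and \ref{thm:main}]
Propositions \ref{prop:long}, \ref{prop:james} and \ref{prop:dual} prove Theorem \ref{thm:spaces}. Theorem \ref{thm:main} now follows from Theorem \ref{thm:abstract}.
\end{proof}

\begin{corollary}\label{cor:weak}
Let $1<p<\infty$. Every weakly compact operator $W$ on $J_p$ or on $J_p^*$ is the commutator of two weakly compact operators. If $I+W$ is invertible, then it is a multiplicative commutator.
\end{corollary}
\begin{proof}
We have $\varphi(W)=0$ and $\varphi(I+W)=1$. So it suffices to apply Corollary \ref{cor:ideal} and Theorem \ref{thm:main}.
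\end{proof}

\section{A quasi-reflexive space with a weakly compact non-commutator}\label{sect:example}

The weakly compact operators on any quasi-reflexive space of order one are the kernel of a character. The following example shows that this alone does not suffice for Theorem \ref{thm:main}.

\begin{proposition}\label{prop:example}
Let $1<q<\infty$ with $q\ne2$. The space $J_2\oplus\ell_q$ is quasi-reflexive of order one, and the natural projection onto $\ell_q$ is weakly compact but is not a commutator.
\end{proposition}
\begin{proof}
Only the last assertion needs a proof. Every infinite-dimensional closed subspace of $J_2$ contains a copy of $\ell_2$ (\cite{HW}). So every operator from $\ell_q$ into $J_2$ is strictly singular. Since strictly singular operators on $\ell_q$ are compact, every operator on $\ell_q$ which factors through $J_2$ is compact.

It follows that compression to $\ell_q$ induces a homomorphism from $\Lin(J_2\oplus\ell_q)$ into the Calkin algebra of $\ell_q$. It maps our projection to the identity, and the identity of a normed algebra is not a commutator (\cite{Wi}, \cite{Wl}).
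\end{proof}

\end{document}
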